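\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\title{Local systems determine the six operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sL}{\mathsf L}
\newcommand{\sP}{\mathsf P}
\newcommand{\sW}{\mathsf W}
\newcommand{\hD}{\widehat{\mathsf D}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bD}{\mathbb D}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Fam}{\mathrm{Fam}}
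\newcommand{\Th}{\mathrm{Th}}
\newcommand{\lis}{\mathrm{lis}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Isoc}{\mathrm{Isoc}^\dagger_{F}}
\newcommand{\Dcons}{\mathrm D^{\mathrm b}_{\mathrm{cons},F}}
\newcommand{\Dhol}{\mathrm D^{\mathrm b}_{\mathrm{hol},F}}
\begin{document}

\maketitle

\begin{abstract}
We show that a six functor formalism of constructible coefficients on varieties over a perfect field is determined by its local systems.
Conversely, any theory of lisse coefficients with purity, generic finiteness and an invertible Tate object generates such a formalism.
As a consequence, constructible isocrystals of Frobenius type, and therefore overholonomic arithmetic $\mathcal D$-modules of Frobenius type, can be rebuilt from the tensor categories of overconvergent isocrystals alone.
\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

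A Riemann-Hilbert correspondence usually comes in two stages.
On a smooth complex algebraic variety $X$, one first has the equivalence of Pierre Deligne (\cite{Deligne70})
$$
\mathrm{MIC}_{\mathrm{reg}}(X) \simeq \Loc(X^{\mathrm{an}})
$$
between regular connections and local systems.
Then comes the equivalence of Masaki Kashiwara and Zoghman Mebkhout (\cite{Kashiwara84}, \cite{Mebkhout84})
$$
\mathrm D^{\mathrm b}_{\mathrm{reg,hol}}(X) \simeq \mathrm D^{\mathrm b}_{\mathrm{cons}}(X^{\mathrm{an}}).
$$
The second statement seems to contain much more than the first one, since it also compares cohomology, gluing along strata and the six operations.

The $p$-adic theory has followed the same path.
Let $K$ be a $p$-adic field with perfect residue field $k$.
The local systems on a $k$-variety $X$ are the overconvergent isocrystals, and we denote by $\Isoc(X)$ the category of those of Frobenius type.
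Pierre Berthelot introduced arithmetic $\mathcal D$-modules (\cite{Berthelot02}) in order to reach the second stage.
By the work of Daniel Caro and Nobuo Tsuzuki (\cite{CaroTsuzuki12}), the categories $\Dhol(X)$ of overholonomic complexes of Frobenius type are stable under the six operations.
Bernard Le Stum proposed in \cite{LeStum16} a very different enlargement, the constructible isocrystals, and conjectured that it is equivalent to the first one.
For objects of Frobenius type, Christopher Lazda (\cite{Lazda23}) has proved such an equivalence
$$
\Dhol(X) \simeq \Dcons(X).
$$
All these theorems compare two specific constructions.
They do not tell us whether the same local systems could also be enlarged in some other, inequivalent, way.

We will show that this never happens.
We work with \emph{constructible systems}: six functor formalisms in which isomorphisms are detected at closed points and every object is generically dualizable.
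We call such a system $\sD$ \emph{tannakian} when, on smooth varieties, its dualizable objects carry a $t$-structure with the usual elementary properties (definition \ref{tann}).
The heart is the category $\Loc(X)$ of local systems.
Our main result (theorem \ref{main}) is that, for two tannakian systems over a perfect field of any characteristic,
$$
\mathrm{Isom}(\sD, \sD') \simeq \mathrm{Isom}^{\otimes}(\Loc, \Loc').
$$
In other words, \emph{any tensor equivalence between local systems on smooth varieties that commutes with pull-back extends uniquely to an equivalence of six functor formalisms}.
The hypothesis only involves ordinary abelian categories.
No compatibility with cohomology or with local monodromy is assumed.

The proof is by reconstruction, and it also gives an existence theorem (theorem \ref{exist}).
Suppose that we are given a theory $\sL$ of lisse complexes on smooth varieties that satisfies purity and generic finiteness (definition \ref{lisse}).
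We consider formal complexes of pairs $(Y,A)$, where $Y$ is smooth over $X$ and $A \in \sL(Y)$, and we set
$$
\sW(X) := \{\text{complexes of pairs}\}/\{\text{complexes that are acyclic on every fibre}\}.
$$
Then $\sW$ is a constructible system, with the six operations and Verdier biduality.
It has a universal property, and every constructible system arises in this way.
Neither resolution of singularities nor alterations are used.

In the $p$-adic case (theorem \ref{padic}), we find that there is exactly one tannakian system whose local systems are the overconvergent isocrystals of Frobenius type.
Rigid cohomology, constructible isocrystals and arithmetic $\mathcal D$-modules are thus encoded in the tensor categories $\Isoc(X)$.
We rely on Lazda's theorem to know that constructible isocrystals satisfy our axioms, so that we do not obtain a new proof of $p$-adic finiteness.

The closest earlier result is due to Joseph Ayoub (\cite{AyoubAnabelian}).
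In characteristic zero, he identifies the motivic Galois group with the automorphism group of Betti sheaves of geometric origin, and also with that of local systems of geometric origin.
The first step of our construction is a version with coefficients of the approach of Brad Drew and Martin Gallauer (\cite{DrewGallauer22}) to the universal property of motivic homotopy theory.
We borrow three further ideas.
The induction on coordinate projections comes from Deligne's finiteness theorem (\cite{Deligne77}), which Denis-Charles Cisinski adapted to motives (\cite{Cisinski19}, section 2.4).
Our use of the Radon transform follows Alexander Beilinson's construction of the singular support (\cite{Beilinson16}), and the effacement argument is a local form of lemma 2.1.1 of \cite{Beilinson87}.
For related uses of good fibrations in the \'etale setting, see \cite{Achinger17} and \cite{Barrett21}.

Section one recalls the general formalism and shows that finiteness and full faithfulness can be tested over fields.
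Section two builds a constructible system from lisse complexes.
In section three, we recover lisse complexes from local systems and prove the main theorem.
The last section is devoted to isocrystals.

\section*{Notations and conventions}

We fix a perfect field $k$.
A \emph{variety} is a quasi-projective $k$-scheme.
Their category is $\Var$, and $\Sm$ is the full subcategory of smooth varieties.

We use $\infty$-categories as in \cite{HTT} and \cite{HA}.
A \emph{stable tensor category} is a small idempotent complete stable $\infty$-category with a symmetric monoidal structure that is exact in each variable.
Functors between them are exact and symmetric monoidal.
We write $\one$ for the unit, $A^\vee$ for the dual of a dualizable object and $\hom$ for the mapping spectrum.
A \emph{quotient} is the idempotent completion of a Verdier quotient.
The \emph{fibres} of an object are its pull-backs to the closed points.

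\section{Coefficient systems}

We use the following variant of the definitions of \cite{Ayoub07} and \cite{DrewGallauer22}.

\begin{dfn}
A \emph{pull-back system} on $\Var$ (or on $\Sm$) is a presheaf $\sD$ of stable tensor categories such that, for $f$ smooth, $f^*$ has a left adjoint $f_\sharp$ that satisfies base change and the projection formula.
Morphisms are required to commute with $f_\sharp$.
A \emph{coefficient system} is a pull-back system on $\Var$ such that
\begin{enumerate}
\item (localization) $\sD(\emptyset) = 0$ and, if $i : Z \hookrightarrow X$ is a closed immersion, then $i^*$ induces an equivalence between the objects of $\sD(X)$ that vanish on $X \setminus Z$ and $\sD(Z)$,
\item (homotopy) $p_\sharp \one \to \one$ is an isomorphism for $p : \bA^1 \to \Spec k$,
\item (stability) the cone of $q_\sharp \one \to \one$ is an invertible object for $q : \mathbb G_m \to \Spec k$.
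\end{enumerate}
It is a \emph{constructible system} if, moreover, an object with zero fibres is zero and every object is dualizable on some dense open subset.
\end{dfn}

If $Z$ is closed in $X$ with open complement $j : U \hookrightarrow X$, we denote by $\delta_Z$ the cone of $j_\sharp \one \to \one$.

Let $\sD$ be a coefficient system and $\hD(X) := \mathrm{Ind}\,\sD(X)$.
By Ayoub's theorem (\cite{Ayoub07}, or theorem 2.4.50 of \cite{CisinskiDeglise19}), $\hD$ carries the six operations, and $f_!$ satisfies base change and the projection formula.
We have $f_! = f_*$ when $f$ is proper and $f_\sharp = f_!(\Th(T_f) \otimes -)$ when $f$ is smooth.
The Thom object $\Th(V)$ of a vector bundle is invertible, commutes with pull-back and is multiplicative in exact sequences.
It follows that $\sD$ is stable under $f_!$, and that $f_*$ and $f^!$ commute with colimits.
Morphisms of coefficient systems commute with $f_!$, and equivalences commute with all six operations.

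If $\kappa$ is the function field of an integral variety $S$ and $X_\kappa$ is the generic fibre of $X \to S$, we set $\sD(X_\kappa) := \varinjlim \sD(X_U)$, where $U$ runs through the dense open subsets of $S$.
The axioms pass to the colimit and we get a coefficient system over $\kappa$.
When $\sD$ is constructible, all objects of $\sD(\kappa)$ are dualizable.

We will also need the abstract form of universal local acyclicity (\cite{LuZheng22}, and sections 3.3, 4.4 and 4.5 of \cite{HeyerMann24}).
Given $f : X \to S$ and $F \in \hD(X)$, we set $F^* := \cHom(F, f^!\one)$.
One calls $F$ \emph{suave} over $S$ when the natural map
\begin{equation} \label{suave}
p_1^*F^* \otimes p_2^*G \to \cHom(p_1^*F, p_2^!G)
\end{equation}
on $X \times_S X$ is an isomorphism for $G = F$.
We will use the following facts.
\begin{itemize}
\item $F$ is suave if and only if it has an adjoint in the $2$-category of kernels over $S$.
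The adjoint is then $F^*$, which is suave too, we have $F \simeq F^{**}$, and \eqref{suave} is an isomorphism for all $G$.
\item Suave objects form a thick subcategory, stable under tensor product with a dualizable object.
When $X = S$, suave means dualizable.
\item Suaveness is Zariski local on $X$.
It is preserved by base change, smooth pull-back, proper direct image and composition with a smooth map $S \to S'$.
If $i$ is a closed immersion, then $F$ is suave if and only if $i_*F$ is.
\end{itemize}

The next lemma isolates the inductive step of \cite{Deligne77}.

\begin{lem} \label{test}
Let $P := (\bP^1_\kappa)^n$, let $T$ be a variety over $\kappa$ and $G \in \hD(P \times T)$.
Assume that $G$ vanishes on the generic fibre of each projection $t_i : P \times T \to \bP^1_\kappa$, and that its direct image on $T$ vanishes.
Then $G = 0$.
\end{lem}

\begin{proof}
Write $\Gamma_Z = i_*i^!$ for sections with support in a closed subset $Z$.
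Testing against compact objects, the first hypothesis shows that $G = \varinjlim \Gamma_{t_i^{-1}(Z)}G$, where $Z$ runs through the finite closed subsets of $\bP^1_\kappa$.
Now $\Gamma_Z$ commutes with colimits and $\Gamma_Z\Gamma_{Z'} = \Gamma_{Z \cap Z'}$.
Using all the $t_i$, we obtain $G = \bigoplus_x i_{x*}G_x$, where $x$ runs through the closed points of $P$ and $G_x \in \hD(x \times T)$.
The second hypothesis gives $\pi_*G_x = 0$ for the finite map $\pi : x \times T \to T$.
The diagonal is topologically open and closed in $x \times_\kappa x$.
By base change and localization, $G_x$ is therefore a direct summand of $\pi^*\pi_*G_x = 0$.
\end{proof}

\begin{prop} \label{rigid}
Let $\rho : \sD \to \sC$ be a morphism of coefficient systems.
If $\sD(\kappa) \to \sC(\kappa)$ is fully faithful (resp. an equivalence) for all finitely generated extensions $\kappa$ of $k$, then so is $\sD(X) \to \sC(X)$ for every variety $X$.
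\end{prop}

\begin{proof}
Let $r$ be the right adjoint of $\rho$ on ind-objects and $Q(G)$ the cone of $G \to r\rho G$.
We must show that $Q = 0$.
By adjunction, $r$ commutes with direct images and with restriction to open subsets.
Passing to the colimit, it commutes with restriction to generic fibres.
Hence $Q$ commutes with these restrictions and with proper direct images.

On $(\bP^1_\kappa)^n$ we argue by induction on $n$, for all $\kappa$ at once.
The case $n = 0$ is the hypothesis.
In general, $Q(G)$ vanishes on the generic fibres of the $t_i$ by induction, and its direct image vanishes by the case $n = 0$, so that lemma \ref{test} applies.
The question for an arbitrary $X$ is local.
We may then embed $X$ as a closed subvariety of $\bA^n \subset (\bP^1)^n$ and extend $G$ by zero.

Finally, assume that $\rho$ is an equivalence over fields and let $G \in \sC(X)$.
Then $j^*G$ is in the image of $\rho$ for some dense open immersion $j$.
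By noetherian induction, so is the restriction $i^*G$ to the complement.
We conclude with the triangle $j_\sharp j^*G \to G \to i_*i^*G$.
\end{proof}

\begin{prop} \label{finite}
Let $\sD$ be a constructible system.
\begin{enumerate}
\item $\sD$ is stable under the six operations, and $\bD := \cHom(-, a^!\one)$, where $a : X \to \Spec k$, satisfies $\bD\bD F \simeq F$ on $\sD(X)$.
\item If $X \to S$ is a morphism with $S$ integral, then any $F \in \sD(X)$ is suave over a dense open subset of $S$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a : P := (\bP^1_\kappa)^n \to \Spec \kappa$, $F \in \sD(P)$ and $G \in \hD(T)$.
We claim that
$$
p_1^*\cHom(F, \one) \otimes p_2^*G \to \cHom(p_1^*F, p_2^*G)
$$
is an isomorphism on $P \times T$.
Since $F$ is compact, the restriction of this map to the generic fibre of $t_i$ is the analogous map for $(\bP^1)^{n-1}$ over $\kappa(t_i)$.
By base change and the projection formula, its direct image on $T$ is
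$$
\cHom(a_\sharp F, \one)_{T} \otimes G \to \cHom((a_\sharp F)_{T}, G),
$$
which is an isomorphism because $a_\sharp F \in \sD(\kappa)$ is dualizable.
The claim follows by induction from lemma \ref{test}.

As $p_2^!$ differs from $p_2^*$ by an invertible object coming from $P$, we see that $F$ is suave over $\kappa$.
Using local embeddings into $P$, the same holds for any $F \in \sD(X)$ on any $\kappa$-variety $X$.
Conversely, an object $F \in \hD(X)$ that is suave over $\kappa$ is compact, because
$$
\hom(F, G) = \hom(\Delta_*\one, \cHom(p_1^*F, p_2^!G)) = \hom(\Delta_*\one, p_1^*F^* \otimes p_2^*G)
$$
commutes with colimits in $G$.
Thus $F \mapsto F^*$ is an involution of $\sD(X)$.
The first assertion now follows from the formulas $f_* = \bD f_! \bD$, $f^! = \bD f^* \bD$ and $\cHom(F,G) = \bD(F \otimes \bD G)$.

For the second one, let $\kappa$ be the function field of $S$.
The adjunction between $F_\kappa$ and $F_\kappa^*$ is given by a unit $\Delta_*\one \to F_\kappa^* \boxtimes F_\kappa$, a counit $a_!(F_\kappa \otimes F_\kappa^*) \to \one$ and two identities.
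All these objects are compact, so that these data extend over a dense open subset of $S$.
\end{proof}

\section{Lisse systems}

Let $\sL$ be a presheaf of stable tensor categories on $\Sm$ that turns finite disjoint unions into products and in which every object is dualizable.
For $A \in \sL(Y)$, we write $\Gamma(Y, A) := \hom(\one, A)$, and $\Gamma_Z(Y,A)$ for the homotopy fibre of $\Gamma(Y,A) \to \Gamma(Y \setminus Z, A)$.

If $f : Y \to S$ is a smooth morphism in $\Sm$ and $B \in \sL(S)$, we call a map $A \to f^*B$ \emph{universal} when
$$
\hom(B_T, B') \simeq \hom(A_{Y_T}, f_T^*B')
$$
for all $T \to S$ in $\Sm$ and all $B' \in \sL(T)$.
It means that the relative homology of $A$ is the lisse object $B$ and commutes with base change.

For a closed immersion $Z \hookrightarrow Y$ in $\Sm$, we denote by $\widetilde Y \to \bA^1$ the deformation to the normal cone and by $\pi : \widetilde Y \to Y$ the projection.
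The variety $\widetilde Y$ contains $Z \times \bA^1$, the fibre $\widetilde Y_1$ is $Y$ and $\widetilde Y_0$ is the normal bundle.

\begin{dfn} \label{lisse}
The presheaf $\sL$ is a \emph{lisse system} if
\begin{enumerate}
\item an object with zero fibres is zero,
\item (purity) $\Gamma_{Z \times \bA^1}(\widetilde Y, \pi^*A) \to \Gamma_Z(\widetilde Y_t, \pi^*A)$ is always an isomorphism for $t = 0, 1$,
\item (generic finiteness) for any smooth $f : Y \to S$ and $A \in \sL(Y)$, there exists a universal map $A \to f^*B$ over some dense open subset of $S$,
\item (stability) if $\one \to q^*B$ is universal for $q : \mathbb G_m \to \Spec k$, then the cone of $B \to \one$ is invertible.
\end{enumerate}
\end{dfn}

Note that purity for $Z = Y$ is homotopy invariance.

\begin{lem}
If $\sD$ is a constructible system, then the dualizable objects on smooth varieties form a lisse system $\sD^\lis$.
\end{lem}

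\begin{proof}
The unit $A \to f^*f_\sharp A$ is universal wherever $f_\sharp A$ is dualizable, so that only purity needs an argument.
The normal bundle of $Z \times \bA^1$ in $\widetilde Y$ is the pull-back of the normal bundle $N$ of $Z$ in $Y$.
Relative purity for this smooth pair over $\bA^1$ identifies our map with the restriction $\Gamma(Z \times \bA^1, A') \to \Gamma(Z, A')$, where $A' := A_{|Z} \otimes \Th(N)^{-1}$.
This is an isomorphism by the homotopy axiom.
\end{proof}

From now on, $\sL$ is any lisse system.
We first add direct images to it freely.

\begin{lem} \label{free}
There exists a pull-back system $\sP$ on $\Sm$ with a morphism of presheaves $\sL \to \sP$ such that
\begin{enumerate}
\item any morphism of presheaves from $\sL$ to a pull-back system $\sC$ extends uniquely to a morphism of pull-back systems $\sP \to \sC$,
\item $\sP(X)$ is generated, as a thick subcategory, by the objects $[Y,A] := f_\sharp A$, for $f : Y \to X$ smooth and $A \in \sL(Y)$,
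\item $\hom([Y,A], B) = \hom_{\sL(Y)}(A, f^*B)$ for $B \in \sL(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\sC$ is a presheaf of symmetric monoidal $\infty$-categories, let $\Fam(\sC)(X)$ be the Grothendieck construction of $\sC$ over smooth $X$-varieties.
Its objects are the pairs $(Y,A)$ with $A \in \sC(Y)$.
A morphism is an $X$-map $g : Y \to Y'$ together with a map $A \to g^*A'$.
The tensor product is $(Y \times_X Y', A \boxtimes A')$ (see section 2.4.3 of \cite{HA} and section 2 of \cite{DrewGallauer22}), pull-back is base change, and $f_\sharp$ is composition with $f$.

The axioms of a pull-back system say exactly that $\iota : \sC \to \Fam(\sC)$, $A \mapsto (X,A)$, has a left adjoint $\lambda : (Y,A) \mapsto f_\sharp A$ that commutes with tensor product and pull-back.
In this case, any $\varphi : \sL \to \sC$ extends to $\lambda \circ \Fam(\varphi)$.
Conversely, if $\psi : \Fam(\sL) \to \sC$ commutes with $f_\sharp$, then
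$$
\psi = \psi \circ \lambda \circ \Fam(\iota) = \lambda \circ \Fam(\psi \circ \iota),
$$
functorially in $\psi$.
Thus $\Fam(\sL)$ has the unstable version of the required universal property.

We now take the stable tensor category freely generated by $\Fam(\sL)(X)$.
We let $\sP(X)$ be its quotient by the objects $(Y,0)$ and the total cofibres of the cocartesian squares of all the $\sL(Y)$.
These relations are stable under pull-back, $f_\sharp$ and tensor product with a pair.
This gives the first two assertions.

An object of $\mathrm{Ind}\,\sP(X)$ is a presheaf of spectra on $\Fam(\sL)(X)$ that is exact on each $\sL(Y)$.
Equivalently, it is a family of objects $P_Y \in \mathrm{Ind}\,\sL(Y)$ with compatible transition maps $g^*P_{Y'} \to P_Y$, and we have $\hom([Y,A], P) = \hom(A, P_Y)$.
Since $X$ is the final smooth $X$-variety, the left adjoint of $P \mapsto P_X$ sends $B$ to the family $(f^*B)_Y$.
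This family is therefore $[X,B]$, and the last assertion follows.
\end{proof}

We call $P \in \sP(X)$ \emph{negligible} if $\hom(g^*P, B) = 0$ for all $g : T \to X$ in $\Sm$ and all $B \in \sL(T)$.
Negligible objects are clearly stable under pull-back.
They are stable under $f_\sharp$ by base change, and under tensor product with an object of $\sL$ by duality.
They therefore form a tensor ideal, because $P \otimes [Y,A] = f_\sharp(f^*P \otimes A)$.
Thus
$$
\sW(X) := \sP(X)/\{\text{negligible objects}\}
$$
defines a pull-back system on $\Sm$.
The last assertion below shows that negligible means acyclic on every fibre.

\begin{prop} \label{fibres}
Let $X$ be a smooth variety.
\begin{enumerate}
\item The functor $\sL(X) \to \sW(X)$ is fully faithful.
\item Any object of $\sW(X)$ lies in $\sL$ on some dense open subset.
\item An object of $\sW(X)$ with zero fibres is zero.
\end{enumerate}
\end{prop}

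\begin{proof}
The objects $B$ of $\sL(X)$ are right orthogonal to negligible objects, so that $\hom(P,B)$ is the same in $\sP$ and in $\sW$.
This gives the first assertion.
It implies that the objects satisfying the second one form a thick subcategory.
This subcategory contains $[Y,A]$, because a universal map $A \to f^*B$ defines a map $[Y,A] \to B$ with negligible cone.

Now let $G$ have zero fibres.
Since $G \oplus G[1]$ comes from $\sP(X)$ and the hypothesis is stable under pull-back, it is enough to show that $\hom(G,B) = 0$ for $B \in \sL(X)$.
By the second assertion and the first axiom, $G$ vanishes generically on every smooth subvariety.
We can therefore filter $X$ by open subsets whose successive differences are smooth varieties on which $G$ vanishes.
We are reduced to showing that $\hom(G \otimes \delta_Z, B) = 0$ when $Z$ is a smooth closed subvariety and $G_{|Z} = 0$.

For an arbitrary $G$ and $t = 0,1$, consider the restriction map
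$$
\hom_{\widetilde X}(\pi^*G \otimes \delta_{Z \times \bA^1}, \pi^*B) \to \hom_{\widetilde X_t}(\pi^*G \otimes \delta_{Z}, \pi^*B).
$$
When $G = [Y,A]$, this is the purity map for $Y_Z \hookrightarrow Y$ and $A^\vee \otimes f^*B$, because deformation spaces commute with smooth base change.
It is therefore an isomorphism for all $G$.
For $t = 1$, the target is $\hom(G \otimes \delta_Z, B)$.
For $t = 0$, it vanishes when $G_{|Z} = 0$, because $\widetilde X_0 \to X$ factors through $Z$.
\end{proof}

In particular, isomorphisms in $\sW$ can be checked on fibres.
Note also that $\sW$ satisfies the homotopy and stability axioms because $\sL$ does.

In order to extend $\sW$ to singular varieties, we need the analog of Kashiwara's theorem on closed immersions.
Let $\mathcal E$ be the category of closed immersions $X \hookrightarrow M$ with $M$ smooth.
We denote by $\sW(X,M)$ the quotient of $\sW(M)$ by $j_\sharp\sW(M \setminus X)$.
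This is a presheaf of stable tensor categories on $\mathcal E$.
The functor $\delta_X \otimes -$ identifies $\sW(X,M)$ with the category of objects of $\sW(M)$ that vanish outside $X$.

\begin{lem} \label{kashiwara}
If $u : (X, M') \to (X,M)$ is the identity on $X$, then $u^* : \sW(X,M) \to \sW(X,M')$ is an equivalence.
\end{lem}

\begin{proof}
Assume first that $u$ is \'etale.
If $u^{-1}(X) = X$, then $u^*$ and $u_\sharp$ are quasi-inverse on objects that vanish outside $X$, as one checks on fibres.
In general, $X$ is open and closed in $u^{-1}(X)$, and we get back to this case by removing the rest of $u^{-1}(X)$.

Next, if $M = U \cup V$ is an open covering, then
$$
\sW(M) \to \sW(U) \times_{\sW(U \cap V)} \sW(V)
$$
is an equivalence.
Indeed, it has a left adjoint, given by the push-out of the extensions by zero, and the unit and counit are isomorphisms on fibres.
Together with the \'etale case, this shows that the question is local on $X$.

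Assume now that $u$ is a closed immersion.
It is enough to treat the case $X = M'$, since the other ones follow by imposing a condition on fibres.
Locally, the pairs $(X,M)$ and $(X, \bA^c \times X)$ have a common \'etale neighborhood (\cite{MorelVoevodsky99}, section 3, lemma 2.28).
We may thus assume that $u$ is the zero section of $q : M = \bA^c \times X \to X$.
Let $m, p : M \times \bA^1 \to M$ be the scalar multiplication and the projection.
For $G \in \sW(M)$, set $H := p^*\delta_X \otimes m^*G$.
Restricting the unit $H \to p^*p_\sharp H$ to $1$ and $0$ gives natural maps
$$
\delta_X \otimes G \to p_\sharp H \leftarrow \delta_X \otimes q^*u^*G.
$$
Outside $X$ all the fibres vanish, and over a point of $X$ the object $H$ is constant along $\bA^1$.
Both maps are therefore isomorphisms, and $\delta_X \otimes q^*(-)$ is a quasi-inverse of $u^*$.

If $u$ is smooth, then the differentials of the equations of $X$ in $M'$ generate $\Omega^1_{M'/M}$ along $X$.
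Locally, some of these equations define a closed subvariety $M'' \subset M'$ that contains $X$ and is \'etale over $M$, and the previous cases apply to $M'' \to M'$ and $M'' \to M$.
An arbitrary $u$ is the composition of its graph and a smooth projection.
\end{proof}

\begin{lem} \label{kan}
Let $F$ be a presheaf of stable tensor categories on $\mathcal E$ that inverts the morphisms that are the identity on $X$.
If $\overline F$ denotes its left Kan extension to $\Var$, then $F(X,M) \simeq \overline F(X)$.
\end{lem}

\begin{proof}
The category $\mathcal E_X$ of embeddings of $X$ is non empty and has binary products, so that it is weakly contractible.
It remains to see that it is cofinal in the diagram that defines $\overline F(X)$.
Given $X \to X' \hookrightarrow M'$, we must show that the category of embeddings $X \hookrightarrow M$ with a compatible map $M \to M'$ is weakly contractible.
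If we fix an embedding $X \hookrightarrow M_0$, then the natural maps $M \leftarrow M \times M_0 \to M' \times M_0$ connect the identity of this category to a constant functor.
\end{proof}

We obtain a presheaf on $\Var$, still denoted by $\sW$, or by $\sW_\sL$ if necessary.

\begin{thm} \label{exist}
Let $\sL$ be a lisse system.
\begin{enumerate}
\item $\sW_\sL$ is a constructible system.
In particular, it has the six operations and Verdier biduality.
\item If $\sC$ is a coefficient system, then morphisms $\sW_\sL \to \sC$ are the same thing as morphisms of presheaves $\varphi : \sL \to \sC_{|\Sm}$ such that $f_\sharp\varphi A \simeq \varphi B$ for every universal map $A \to f^*B$.
If $\varphi$ is fully faithful, so is its extension.
\item If $\sD$ is a constructible system and $\sL = \sD^\lis$, then $\sW_\sL \simeq \sD$.
\end{enumerate}
\end{thm}

\begin{proof}
The description of $\sW(X)$ inside $\sW(M)$ shows that localization holds and that fibres detect isomorphisms.
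Since $X_{\mathrm{red}}$ is generically smooth, every object is generically dualizable.
It remains to construct $f_\sharp$ for a smooth map $f : Y \to X$.
Call $f$ \emph{liftable} if it is the base change of a smooth map $N \to M$, where $X \hookrightarrow M$ is in $\mathcal E$.
In this case, $f_\sharp$ is induced by the functor $\sW(N) \to \sW(M)$.
It commutes with base change along any map $x \to X$, where $x$ is the spectrum of a finite extension of $k$.
Open immersions are liftable, and any $f$ is liftable locally on $Y$ (\cite{EGA}, proposition 18.1.1).
By Mayer-Vietoris, every object of $\sW(Y)$ is a finite colimit of objects $j_\sharp G$ with $f \circ j$ liftable.
Hence $f_\sharp$ exists in general and commutes with base change along $x \to X$.
Arbitrary base change and the projection formula can now be checked on fibres.
This proves the first assertion, in view of proposition \ref{finite}.

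The condition in the second assertion is clearly necessary.
Assume that it holds, and extend $\varphi$ to $\sP$ by lemma \ref{free}.
Let $\sW'$ be the quotient of $\sP$ by the objects that are both negligible and killed by $\varphi$.
The first two assertions of proposition \ref{fibres} hold for $\sW'$, with the same proof.
A negligible object $P$ is thus generically isomorphic in $\sW'$ to an object of $\sL$, which must be zero because it vanishes in $\sW$.
Hence $\varphi P$ vanishes generically on every smooth subvariety, and $\varphi P = 0$ by localization.
Therefore $\varphi$ factors uniquely through $\sW_{|\Sm}$.

The functor $(X,M) \mapsto M$ has the right adjoint $M \mapsto (M,M)$.
A morphism $\sW \to \sC$ on $\Sm$ is therefore the same thing as a morphism $\sW(M) \to \sC(X)$ on $\mathcal E$.
If it commutes with $j_\sharp$, then it factors through $\sW(X,M)$, and so extends uniquely to $\Var$.
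The extension commutes with $f_\sharp$ for liftable $f$ by base change, hence for all smooth $f$.
If $\varphi$ is fully faithful, then so is $\sW(\kappa) = \varinjlim \sL(U) \to \sC(\kappa)$, and proposition \ref{rigid} applies.

Finally, the inclusion $\sD^\lis \subset \sD$ satisfies the above condition: this can be checked at closed points, where all objects are dualizable.
The resulting morphism $\sW_\sL \to \sD$ is an equivalence over all fields $\kappa$, and we use proposition \ref{rigid} again.
\end{proof}

Since an equivalence of lisse systems preserves universal maps, we obtain:

\begin{cor} \label{unique}
If $\sD$ and $\sD'$ are constructible systems, then restriction identifies the space of equivalences $\sD \simeq \sD'$ with the space of equivalences $\sD^\lis \simeq \sD'^{\,\lis}$.
\end{cor}

\section{Local systems}

A lisse system still contains cohomology, in the form of its mapping spectra.
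We show in this section that this information is redundant.

\begin{dfn} \label{tann}
A \emph{tannakian system} is a constructible system $\sD$ endowed, for each smooth $X$, with a bounded $t$-structure on $\sD^\lis(X)$, with heart $\Loc(X)$, such that
\begin{enumerate}
\item $\one \in \Loc(X)$, and pull-back and tensor product are $t$-exact,
\item if $k'/k$ is finite, then $\one$ is simple in $\Loc(k')$ and $\mathrm D^{\mathrm b}(\Loc(k')) \simeq \sD(k')$,
\item if $f : Y \to \Spec k'$ is a smooth affine curve and $A \in \Loc(Y)$, then $f_*A$ is concentrated in degrees $0$ and $1$.
\end{enumerate}
\end{dfn}

The standard examples are constructible sheaves of vector spaces on complex varieties, holonomic or regular holonomic $\mathcal D$-modules in characteristic zero, and $\overline{\mathbb Q}_\ell$-sheaves when $k$ is algebraically closed of characteristic different from $\ell$.

We fix a tannakian system $\sD$.
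If $A$ is a non zero object of $\Loc(k')$, then $\one$ embeds into $A \otimes A^\vee$.
It follows that a finite extension of $k$ is conservative on $\sD$.
By proposition \ref{finite}, both sides of \eqref{suave} lie in $\sD$ when $F = G$ does, so that suaveness may be checked after such an extension.
Below, points and dimensions are geometric, and we enlarge $k$ whenever we need a point to be rational.

Let $P$ be a projective space of dimension $N$, $P^\vee$ its dual and $Q \subset P \times P^\vee$ the incidence variety, with projections $p$ and $q$.
We identify $Q$ with the projectivized cotangent bundle of $P$.
For $F \in \sD(P)$, we denote by $\Omega(F)$ the largest open subset of $Q$ on which $p^*F$ is suave over $P^\vee$.
The next two results adapt to our setting the part of \cite{Beilinson16} that we need.

\begin{lem} \label{radon}
Let $h : U \to P$ and $g : U \to S$ be morphisms in $\Sm$ with $g$ smooth, and let $u \in U$.
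Call a hyperplane $a \ni h(u)$ \emph{tangent} if its tangent space contains $dh(\ker d_ug)$.
If $(h(u), a) \in \Omega(F)$ for all tangent hyperplanes $a$, then $h^*F$ is suave over $S$ near $u$.
\end{lem}

\begin{proof}
Let $Z := Q \times_{P^\vee} Q$ be the variety of triples $(z',a,z)$ with $z', z \in a$.
We set $G := q_*p^*F$ and $F' := p_*q^*G$, and we first prove the assertion for $h^*F'$.

Let $Q_U$ and $Z_U$ be obtained by the base change $z = h(u)$.
Then $h^*F'$ is the direct image of $G_{|Q_U}$ along the proper map $Q_U \to U$.
It is thus enough to show that $G_{|Q_U}$ is suave over $S$ near each point $(a,u)$.
If $a$ is not tangent, then $Q_U \to P^\vee \times S$ is smooth at this point, and we use the fact that $G$ is suave over $k$.
If $a$ is tangent, we write $G_{|Q_U}$ as the direct image, along $Z_U \to Q_U$, of the pull-back of $F$ by $z'$, and we examine each point $(z',a,u)$.
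\begin{itemize}
\item If $z' \neq h(u)$, then $Z_U \to P \times U \to P \times S$ is smooth at this point, and $F$ is suave over $k$.
\item If $z' = h(u)$, then $(z',a) \in \Omega(F)$.
Since $Z_U = Q \times_{P^\vee} Q_U$, the pull-back of $F$ is suave over $Q_U$ near this point, and $Q_U$ is smooth over $S$.
\end{itemize}

It remains to compare $F$ and $F'$.
For $\mathcal K \in \sD(P \times P)$, write $\mathcal K * F := p_{2*}(\mathcal K \otimes p_1^*F)$.
Since $p_1^*F$ is suave over the second factor, $\mathcal K * F$ is dualizable whenever $\mathcal K$ is.
View the points of $P$ as lines in a vector space $V$.
The complement of $Z$ in $P \times Q$ lies over the complement $j$ of the diagonal of $P \times P$, and it is a torsor under the vector bundle $\mathrm{Hom}(V/(z \oplus z'), z')$.
The Thom object of this bundle extends to $P \times P$ by multiplicativity.
The direct image with compact support of the unit of this torsor is therefore $j_\sharp j^*\Theta$, for some invertible $\Theta \in \sD(P \times P)$.
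We obtain two triangles
$$
(j_\sharp j^*\Theta) * F \to (p_2^*p_*\one) * F \to F'
\quad \text{and} \quad
(j_\sharp j^*\Theta) * F \to \Theta * F \to \Delta^*\Theta \otimes F.
$$
The middle terms are dualizable, so that their pull-backs to $U$ are suave over $S$.
Hence $h^*F$ is suave wherever $h^*F'$ is.
\end{proof}

\begin{prop} \label{dimension}
The complement $\Lambda$ of $\Omega(F)$ in $Q$ has dimension at most $N - 1$.
\end{prop}

\begin{proof}
Let $i : P \hookrightarrow P'$ be the cubic Veronese embedding.
Let $s$ be a cubic hypersurface that is smooth at a point $z$, with tangent hyperplane $\ell$.
We also view $s$ as a hyperplane of $P'$.
We claim that
\begin{equation} \label{jet}
(z,s) \in \Omega(i_*F) \quad \Longrightarrow \quad (z, \ell) \in \Omega(F).
\end{equation}
On an affine chart $U'$ of $P'$ around $z$, we have polynomial coordinates $(y,w)$ in which $P$ is given by $w = 0$.
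The differential of $s$ at $z$ is $\xi(dy) + \xi'(dw)$ with $\xi \neq 0$.
Choose a linear map $\mu$ with $\xi \circ \mu = \xi'$, and consider the smooth retraction $r(y,w) := y + \mu(w)$ of $U'$ onto $U' \cap P$.
Then $r^{-1}(\ell)$ is a smooth hypersurface whose tangent hyperplane at $z$ is $s$.
We apply lemma \ref{radon} to $i_*F$, with $U := Q \times_{P,r} U'$ and the projections $h : U \to P'$ and $g : U \to P^\vee$.
It shows that $h^*i_*F$ is suave over $P^\vee$ near $(z,\ell)$.
But this is the direct image of $p^*F$ along the closed immersion $p^{-1}(U' \cap P) \hookrightarrow U$, and \eqref{jet} follows.

Let $\Lambda_0$ be an irreducible component of $\Lambda$, of dimension $m$, and $H$ the space of cubic forms, of dimension $v$.
Let $E$ be the variety of triples $(z,\ell,s) \in \Lambda_0 \times H$ such that $s$ is smooth at $z$ with tangent hyperplane $\ell$.
We have $\dim E = m + v - N$.
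By \eqref{jet} and the generic suaveness of proposition \ref{finite}, the closure of the image of $E$ in $H$ has dimension $b < v$.
Hence
$$
\dim (E \times_H E) \geq 2\dim E - b > 2\dim E - v.
$$
Off the diagonal of $E \times_H E$, the two points $z$ are distinct, and cubic forms have arbitrary $1$-jets at two distinct points.
This part has therefore dimension at most $2m + v - 2N = 2\dim E - v$.
Thus the diagonal has dimension at least $2\dim E - b$.
It follows that $\dim E \leq b < v$, which means $m < N$.
\end{proof}

We can now produce good fibrations through prescribed points, however wild the ramification at infinity may be.

\begin{prop} \label{fibration}
Let $X$ be a smooth affine variety of pure dimension $n \geq 1$, $\Sigma$ a finite set of closed points and $A \in \sD^\lis(X)$.
After a finite extension of $k$, there exist an affine open neighborhood $Y$ of $\Sigma$ and a smooth map $f : Y \to S$ to an open subset of $\bA^{n-1}$ such that $f_\sharp A$ is dualizable.
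\end{prop}

\begin{proof}
We may assume that $n \geq 2$ and that the points of $\Sigma$ are rational.
Embed $X$ into $P = \bP^N$, with closure $\overline X$ and boundary $\partial := \overline X \setminus X$.
Let $F$ be the extension by zero of $A \otimes \Th(T_X)$ to $P$.
Let $\Lambda' \subset Q$ be the union of $Q \setminus \Omega(F)$ and the closure of the projectivized conormal bundle of $X$.
By proposition \ref{dimension}, $\dim \Lambda' \leq N-1$.

Fix $d > |\Sigma|$.
Forms of degree $d$ that vanish on $\Sigma$ have an arbitrary $1$-jet at any point outside $\Sigma$ and an arbitrary differential at any point of $\Sigma$.
Let $s_1, \ldots, s_{n-1}$ be general such forms and $C$ their zero locus in $\overline X$.
Then $C \cap \partial$ is finite, and we have the following two properties.
\begin{enumerate}
\item[(a)] At each point of $C \cap X$, the $ds_i$ are independent on the tangent space of $X$.
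This is clear on $\Sigma$, and failure at another given point imposes $(n-1) + 2 > n$ conditions.
\item[(b)] At each point of $C \cap \partial$, the $ds_i$ are independent and none of their non trivial linear combinations lies in $\Lambda'$.
Indeed, dependence at a given point of $\partial$ imposes more than $n - 1$ conditions.
Having a given element of $\Lambda'$ in their span imposes at least $(n-1) + (N-n+1) = N$ conditions.
\end{enumerate}

Choose a form $s_0$ of degree $d$ that does not vanish on $\Sigma \cup (C \cap \partial)$ and cuts $C \cap X$ transversally, in a finite set $B$.
The variety
$$
X' := \{(z,t) \in \overline X \times \bA^{n-1} \ : \ s_i(z) = t_is_0(z) \text{ for all } i\}
$$
is projective over $\bA^{n-1}$, with fibre $C$ at $0$.
It contains $Y_0 := X \cap \{s_0 \neq 0\}$ as an open subset.
Let $F'$ be the extension by zero of $F_{|Y_0}$ to $X'$.

We check that $F'$ is suave over $\bA^{n-1}$ along $C$.
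Near a point of $C \cap X$, both $X'$ and $B \times \bA^{n-1}$ are smooth over $\bA^{n-1}$, and $F'$ is the homotopy fibre of the map from a dualizable object to its restriction to $B \times \bA^{n-1}$.
Near a point of $C \cap \partial$, property (b) allows us to apply lemma \ref{radon}, with $h$ an open immersion and $g = (s_i/s_0)_i$.

By (a) and (b), no non trivial combination of the $ds_i$ lies in the closure of the conormal bundle of $X$ at any point of $C$.
By properness, there exists an affine neighborhood $S$ of $0$ over which this remains true for the $d(s_i - t_is_0)$, and over which $F'$ is suave.
Let $f : Y \to S$ be the restriction of $Y_0$ over $S$.
It is smooth, and $f_!(A \otimes \Th(T_X))$ is the direct image of $F'$, hence dualizable.
This object differs from $f_\sharp A$ by the invertible factor $\Th(T_S)$.
\end{proof}

\begin{prop} \label{efface}
Let $X$ be a smooth variety, $\Sigma$ a finite set of closed points, $A, B \in \Loc(X)$ and $c : B \to A[i]$ with $i > 0$.
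Then, on some open neighborhood of $\Sigma$, there exists a monomorphism of local systems $A \hookrightarrow A'$ that kills $c$.
\end{prop}

\begin{proof}
We may assume that $B = \one$.
Indeed, if $B^\vee \otimes A \hookrightarrow M$ kills the adjoint of $c$, we take for $A'$ the push-out of $B \otimes B^\vee \otimes A \hookrightarrow B \otimes M$ along the evaluation map to $A$.
We may also make a finite extension $\pi$ of the ground field.
Indeed, $\pi_* = \pi_\sharp$ preserves dualizable objects and is $t$-exact, and the adjoint $A \to \pi_*A'$ of a monomorphism $\pi^*A \hookrightarrow A'$ is a monomorphism because $\pi^*$ is exact and conservative.

We assume that $X$ is affine of pure dimension $n$ and argue by induction.
The case $n = 0$ follows from the second condition of definition \ref{tann}.
Otherwise, we apply proposition \ref{fibration} to $A^\vee \oplus \one$ and obtain $f : Y \to S$.
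We will freely shrink $S$ around $f(\Sigma)$.
Call $M \in \Loc(Y)$ \emph{good} if $f_\sharp(M^\vee)$ is dualizable.
This holds for $A$ and for the pull-backs from $S$, and it is stable under extension.
If $M$ is good, then $f_*M = (f_\sharp(M^\vee))^\vee$ is dualizable and commutes with base change.
Looking at fibres, we see that it has only two cohomology objects $R^0f_*M$ and $R^1f_*M$.

We will use the following observation twice.
If $M$ is good and $e : B \to R^0f_*M[j]$ is a map with $B \in \Loc(S)$ and $j > 0$, then $e$ is killed by a monomorphism from $M$ to a good object $M'$.
To see this, choose by induction a monomorphism $R^0f_*M \hookrightarrow N$ that kills $e$, and let $M'$ be the push-out of $f^*R^0f_*M \hookrightarrow f^*N$ along $f^*R^0f_*M \to M$.
Then $R^0f_*M \to R^0f_*M'$ factors through $N$.

Set $R := R^1f_*A$.
We first apply the observation to the connecting map $R \to R^0f_*A[2]$.
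We obtain $A \hookrightarrow A_1$ such that $R \to R^1f_*A_1$ lifts to a map $R[-1] \to f_*A_1$.
Its adjoint $f^*R[-1] \to A_1$ defines an extension
$$
0 \to A_1 \to A_2 \to f^*R \to 0,
$$
and $R \to R^1f_*A_2$ is zero by construction.
The image $\one \to f_*A_2[i]$ of $c$ therefore lifts to a map $\one \to R^0f_*A_2[i]$.
A second application of the observation kills it.
\end{proof}

\begin{cor} \label{sheaf}
$\sD^\lis$ is the Zariski sheafification of the presheaf $X \mapsto \mathrm D^{\mathrm b}(\Loc(X))$ on $\Sm$.
\end{cor}

\begin{proof}
Exact functors from the bounded derived category of an abelian category to a stable $\infty$-category are the same thing as additive functors on the abelian category that turn short exact sequences into cofibre sequences (\cite{BCKW}, section 7.4).
Since tensor product and pull-back are exact, we obtain a morphism of presheaves of stable tensor categories $\mathrm D^{\mathrm b}(\Loc) \to \sD^\lis$.
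The target is a Zariski sheaf, by the gluing argument in the proof of lemma \ref{kashiwara} and because dualizability is local.

The stalk of $\sD^\lis$ at a point $x$ of the scheme $X$ has a bounded $t$-structure whose heart is the stalk of $\Loc$.
In this stalk, maps of positive degree between objects of the heart are effaceable.
Indeed, such a map is defined on a neighborhood $U$ of $x$, and we apply proposition \ref{efface} to a closed point of $U$ in the closure of $x$.
By the criterion of \cite{BBD82}, proposition 3.1.16, our morphism is then an equivalence on all stalks.
This is sufficient because the Zariski topos of a variety is hypercomplete (\cite{HTT}, sections 7.2.1 and 7.2.4).
\end{proof}

\begin{thm} \label{main}
Let $\sD$ and $\sD'$ be tannakian systems over $k$.
Then restriction identifies the space of equivalences $\sD \simeq \sD'$ that preserve local systems with the groupoid of tensor equivalences
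$$
\Loc(X) \simeq \Loc'(X), \quad X \in \Sm,
$$
compatible with pull-back.
These equivalences $\sD \simeq \sD'$ commute with the six operations.
\end{thm}

\begin{proof}
By corollary \ref{sheaf} and the universal properties of sheafification and of the bounded derived category, $t$-exact morphisms $\sD^\lis \to \sD'^{\,\lis}$ are the same thing as exact tensor functors $\Loc \to \Loc'$ compatible with pull-back.
This correspondence respects composition, and therefore equivalences.
We conclude with corollary \ref{unique}.
\end{proof}

For example, once regular holonomic $\mathcal D$-modules are known to form a tannakian system, Deligne's equivalence implies the Riemann-Hilbert correspondence and the comparison of de Rham and Betti cohomology.
It also determines them uniquely.

\section{Constructible isocrystals}

Let $K$ be a complete discretely valued field of characteristic zero with valuation ring $\mathcal V$ and residue field $k$ of characteristic $p > 0$.
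We assume that a power of the Frobenius of $k$ lifts to $K$.

If $X \hookrightarrow \mathfrak P$ is a locally closed embedding into a smooth and proper formal $\mathcal V$-scheme, we may consider modules with an integrable connection on the tube $]X[_{\mathfrak P}$.
Following \cite{Lazda23}, we denote by $\Dcons(X)$ the full subcategory of their derived category made of the bounded complexes whose cohomology sheaves are constructible isocrystals of Frobenius type.
We denote by $\Isoc(X)$ the category of locally free objects of its heart: these are the overconvergent isocrystals of Frobenius type.
We will use the following results of \cite{LeStum16} and \cite{Lazda23}.
\begin{enumerate}
\item[(I1)] Pull-back identifies the categories attached to different embeddings.
They are stable under pull-back and tensor product.
Constructible isocrystals are flat, so that these operations are $t$-exact.
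\item[(I2)] If $\alpha$ and $\beta$ are complementary open and closed immersions, then the extension by zero functors $\alpha_*$ and $\beta_\dagger$ preserve $\Dcons$ and commute with pull-back.
The functor $\beta_\dagger$ is left adjoint to $\beta^*$, and we have a triangle $\beta_\dagger\beta^*E \to E \to \alpha_*\alpha^*E$.
\item[(I3)] There exists an equivalence $\Dhol(X) \simeq \Dcons(X)$ that turns $f^!$ into $f^*$.
\item[(I4)] If $E \in \Isoc(X)$, then $\mathrm{RHom}(\mathcal O^\dagger, E) = \mathrm R\Gamma_{\mathrm{rig}}(X,E)$.
\end{enumerate}

These categories underlie a presheaf of stable tensor categories on $\Var$.
Indeed, bounded above complexes of flat modules with an integrable connection form a symmetric monoidal category that depends functorially on $(X, \mathfrak P)$.
Tensor product and pull-back preserve quasi-isomorphisms, which we invert before passing to the full subcategory $\Dcons$.
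The proof of lemma \ref{kan} only uses products of embeddings, and by (I1) it removes the choice of $\mathfrak P$.

The triangle of (I2) runs in the direction opposite to the usual one, and this forces us to reverse the arrows.

\begin{prop} \label{isoc}
The presheaf $X \mapsto \Dcons(X)^{\mathrm{op}}$ is a tannakian system.
The functor $E \mapsto E^\vee$ identifies $\Isoc(X)$ with its category of local systems.
\end{prop}

\begin{proof}
Localization follows from (I2).
A constructible isocrystal is locally free on the strata of a stratification.
It is therefore generically dualizable, and it vanishes if its fibres do.
The same follows for complexes by (I1).
If $k'/k$ is finite and $K'$ is the corresponding unramified extension of $K$, then $\Dcons(k')$ is the bounded derived category of finite dimensional $K'$-vector spaces.

Let $f$ be smooth.
On overholonomic complexes, $f^!$ is a shift of $f^+$ and has a right adjoint.
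By (I3), $f^*$ has a right adjoint on $\Dcons$, which is the required $f_\sharp$ on the opposite category.
Pull-back along a closed immersion, or along a finite extension of the ground field, has a left adjoint that commutes with $f^*$: this is $\beta_\dagger$, or restriction of scalars.
Passing to right adjoints, we see that $f_\sharp$ commutes with base change along any map $\Spec k' \to X$.
Arbitrary base change can then be checked on fibres.
So can the projection formula, which is obvious over $k'$.
Homotopy and stability follow from (I4) and the formulas
$$
\mathrm R\Gamma_{\mathrm{rig}}(\bA^1) = K \quad \text{and} \quad \mathrm R\Gamma_{\mathrm{rig}}(\mathbb G_m) = K \oplus K[-1].
$$

The complex of $\mathcal O$-modules underlying a dualizable object is perfect.
Since its cohomology sheaves are flat, they are locally free of finite rank.
Conversely, a complex whose cohomology sheaves lie in $\Isoc(X)$ is dualizable.
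The natural $t$-structure therefore restricts to dualizable objects, with heart $\Isoc(X)$.
The last condition of definition \ref{tann} is the vanishing of the rigid cohomology of a smooth affine curve outside degrees $0$ and $1$.
\end{proof}

For example, take $\alpha : \bA^1 \hookrightarrow \bP^1$ and $\beta : \infty \hookrightarrow \bP^1$.
The pair $[\bA^1, \one]$ is the constructible isocrystal $\alpha_*\mathcal O^\dagger$, and the complex of pairs $[\bA^1, \one] \to [\bP^1, \one]$ is $\beta_\dagger\mathcal O^\dagger$.
The first assertion below says that all constructible isocrystals of Frobenius type, and all their extensions, can be described by means of such complexes.

\begin{thm} \label{padic}
\begin{enumerate}
\item The Zariski sheafification $\sL$ of $X \mapsto \mathrm D^{\mathrm b}(\Isoc(X))$ on $\Sm$ is a lisse system, and for every variety $X$ we have
$$
\sW_\sL(X) \simeq \Dcons(X)^{\mathrm{op}}.
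$$
The homotopy category of $\sW_\sL(X)$ is equivalent to $\Dhol(X)$.
\item Let $\sD$ be any tannakian system over $k$, and let $\Phi : \Isoc \simeq \Loc$ be a tensor equivalence on smooth varieties, compatible with pull-back.
Then there exists a unique equivalence of six functor formalisms
$$
(\Dcons)^{\mathrm{op}} \simeq \sD
$$
that extends $E^\vee \mapsto \Phi(E)$.
In particular, $\Gamma(X, \Phi(E)) \simeq \mathrm R\Gamma_{\mathrm{rig}}(X, E)$.
\end{enumerate}
\end{thm}

\begin{proof}
By proposition \ref{isoc} and corollary \ref{sheaf}, $\sL$ is the lisse part of $(\Dcons)^{\mathrm{op}}$.
The first assertion then follows from theorem \ref{exist}, together with (I3) and holonomic duality.
The second one is theorem \ref{main}, and the last formula comes from (I4).
\end{proof}

Thus, in order to compare a new constructible $p$-adic theory with those of Berthelot and Le Stum, it is enough to check the conditions of definition \ref{tann} and to compare local systems.

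\end{document}
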